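\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\Mon}{Mon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\let\epsilon=\varepsilon

\title{Computing Binomial Parts by Elementary Means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kreuzer and Walsh showed that the ideal $\Bin(I)$ generated by the monomials and binomials in a
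polynomial ideal $I$ can be computed. We give a short proof of their theorem, for arbitrary ideals
and in every characteristic. First we find the multiplicative relations among algebraic numbers by
the pigeonhole principle. Then we pass to units of affine algebras, using only degrees of
determinants, residue fields, and linearization modulo the square of an ideal. A tensor square takes
care of the coefficients of the binomials. Finally, a closed formula expresses $\Bin(I)$ through
localizations of $I$. No normalization, separable decomposition or cellular decomposition is needed.
\end{abstract}

\keywords{binomial part, binomial ideal, exponent lattice, unit lattice}
\subjclass[2020]{Primary 13P05; Secondary 13P10, 13F65.}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Let $K$ be a field, let $X=\{x_1,\dots,x_n\}$ be a set of indeterminates, and let $P=K[X]$. By a
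\textit{term} we mean a power product of the indeterminates. A polynomial is a \textit{monomial} if
exactly one term occurs in it, and a \textit{binomial} if exactly two terms do. We use the same
words for Laurent polynomials.

The monomials and binomials lying in an ideal $I$ of $P$ generate its \textit{binomial part}
$\Bin(I)$. The monomials alone generate its \textit{monomial part} $\Mon(I)$. Usually the binomial
part is not visible in a given system of generators.

\begin{example}\label{ex:intro}
The ideal $I=\langle x^2,\ y+xz+x,\ xz^2+xz+x\rangle$ of $\Q[x,y,z]$ has the binomial part
$\langle x^2,\ y-xz^2,\ xz^3-x\rangle$.
\end{example}

The main theorem of Kreuzer and Walsh in~\cite{KW} says that \textit{there is an algorithm which
computes generators of $\Bin(I)$ from generators of an arbitrary ideal~$I$}. The aim of this paper
is a simpler proof of this theorem. It applies to every finitely generated field~$K$, perfect or
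not. More generally, $K$ may be any finitely generated extension of a field over which three basic
subroutines of~\cite{KW} are available (see Definition~\ref{def:admissible}).

Let us recall the related work. Jensen, Kahle and Katth\"an~\cite{JKK} used tropical geometry to
treat ideals over~$\Q$ which are saturated with respect to $x_1\cdots x_n$. The underlying task is to
find the multiplicative relations among given units of a ring. It was studied for number fields
in~\cite{Ge,Ma,PL}, for finitely generated fields in~\cite{DJK}, for 0-dimensional $\Q$-algebras
in~\cite{LS}, and for finitely generated rings in~\cite{No} and~\cite{KW2}. As far as we know, the
proof in~\cite{KW} is the only earlier one which yields $\Bin(I)$ for all ideals. By contrast, it is
undecidable whether an ideal over~$\Q$ contains a trinomial (see~\cite{BHK}).

The proof proceeds from fields to algebras to ideals. In Section~\ref{sec:fields} we state the
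assumptions on the base field and verify them for $\Q$ and~$\F_p$. For number fields, the pigeonhole
principle replaces the prime ideal factorizations and fundamental units used in~\cite{KW}.

In Section~\ref{sec:algebras} we compute the relations among units of an affine algebra (see
Algorithm~\ref{alg:exp}). As in~\cite{DJK} and~\cite{JKK}, we first shrink the lattice of candidates
until only algebraic units are left. The point is that no valuations or tropical varieties have to be
computed for this: while one of the units is transcendental, the degrees of certain determinants
give a non-trivial linear equation for the relations. Nilpotent elements are then removed by further
linear equations, in the same way in all characteristics. Relations up to a constant factor are
ordinary relations in the tensor square of the algebra (see Corollary~\ref{cor:unit}). These
arguments replace the normalizations, quasi-perfect fields, separable parts, logarithms, $p$-group
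algorithms, splittings of ideals, intersections of characters, and roots of determinants in
Sections~2--5 of~\cite{KW}.

In Section~\ref{sec:bin} we compute $\Bin(I)$ (see Algorithm~\ref{alg:bin}). We keep two ideas of
Kreuzer and Walsh. The result is assembled from intersections of monomial ideals with binomial ideals,
indexed by subsets of~$X$, and these binomial ideals are described by cosets of lattices. However, we
define all these ideals directly from~$I$, so that the cellular decomposition disappears, and a
division takes the place of their syzygy computation.

No result of~\cite{KW} is used. We take for granted the solution of linear systems over~$\Z$, the
computation of the maximal ideals of a 0-dimensional $\Q$-algebra (see~\cite{GTZ} or~\cite{LS}), and
the following uses of Gr\"obner bases over a computable field (see~\cite{KR1}): ideal membership with
an explicit representation, intersections, colon ideals, saturations, elimination, kernels of algebra
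homomorphisms, and vector space bases of 0-dimensional algebras. Our concern is the simplicity of the
proof, and we make no claim about running times.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Exponent Lattices in Number Fields and Finite Fields}\label{sec:fields}

All rings are commutative. For a tuple $u=(u_1,\dots,u_r)$ of units of a ring and $a\in\Z^r$, we
write $u^a=u_1^{a_1}\cdots u_r^{a_r}$. The \textbf{exponent lattice} of~$u$ is
$$
\Lambda(u)=\{a\in\Z^r \mid u^a=1\}.
$$
To compute a lattice means to find a $\Z$-basis of it.

\begin{definition}\label{def:admissible}
A computable field $k$ is called \textbf{admissible} if there are algorithms which compute
\begin{enumerate}
\item[(a)] the maximal ideals of a 0-dimensional affine $k$-algebra,
\item[(b)] exponent lattices in finite extension fields of~$k$, and
\item[(c)] the lattice $\{a\in\Z^r\mid a_1c_1+\cdots+a_rc_r=0\}$ for given $c_1,\dots,c_r\in k$.
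\end{enumerate}
\end{definition}

The assumptions on the field are left partly implicit in~\cite{KW}, but these three tasks are
Steps~(1), (2) and~(5) of Algorithm~3.18 there. In characteristic $p>0$, task~(c) is a finite search
modulo~$p$. We will see in Remark~\ref{rem:necessary} that no algorithm for binomial parts can exist
unless (b) and~(c) hold.

To show that $\Q$ is admissible, we bound the generators of exponent lattices in number fields.
Bounds for multiplicative relations are classical, and much sharper ones are found in~\cite{PL}
and~\cite{Ma}. The following crude version of the usual box argument is enough.

\begin{lemma}\label{lem:bound}
Let $F$ be a number field of degree~$m$, and let $u\in(F^\times)^r$. Choose integers $H\ge q\ge1$
such that all $qu_i$ and $qu_i^{-1}$ are algebraic integers whose conjugates have absolute value at
most~$H$. Then $\Lambda(u)$ is generated by its elements~$a$ with
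$$
\max_i|a_i|\;\le\; C := m\,\bigl(2(2H^r)^m+1\bigr)^m .
$$
\end{lemma}

\begin{proof}
Let $W$ be the set of algebraic integers in~$F$ whose conjugates have absolute value at most~$H^r$.
Their characteristic polynomials are monic of degree~$m$, with integer coefficients of absolute value
at most $(2H^r)^m$. Hence $\#W\le C$.

Let $a\in\Lambda(u)$ with $N=\max_i|a_i|>C$. By induction on $\sum_i|a_i|$, it suffices to write $a$
as a sum of two elements of $\Lambda(u)$ for which this sum is smaller. After inverting some of
the~$u_i$ and renumbering, we have $a_i\ge0$ for all~$i$ and $a_1=N$. For $j=0,\dots,N-1$, write
$ja=Nb_j+e_j$ with $b_j\in\Z^r$ and $e_j\in\{0,\dots,N-1\}^r$. Since $u^a=1$, we get
$$
(q^r u^{b_j})^N=\prod_{i=1}^r q^{\,N-e_{ji}}\,(qu_i^{-1})^{e_{ji}} .
$$
This is a product of $rN$ algebraic integers whose conjugates are bounded by~$H$. Thus
$q^ru^{b_j}\in W$. As $N>\#W$, there are $j<l$ with $u^{b_j}=u^{b_l}$. Now $c=b_l-b_j$ lies in
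$\Lambda(u)$, and we have $0\le c_i\le a_i$ for all~$i$ as well as $0<c_1=l-j<a_1$. So $a=c+(a-c)$ is
the required decomposition.
\end{proof}

\begin{proposition}\label{prop:prime}
The fields $\Q$ and $\F_p$ are admissible.
\end{proposition}

\begin{proof}
Over~$\Q$, tasks (a) and~(c) are among the standard computations listed in the introduction. For~(b),
we read off $q$ and~$H$ from the characteristic polynomials of the $u_i^{\pm1}$ and test the finitely
many tuples allowed by Lemma~\ref{lem:bound}. Over~$\F_p$, all three tasks are finite searches, because
0-dimensional algebras are finite and an exponent lattice in a finite field~$F$ contains
$(\#F-1)\Z^r$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Exponent Lattices and Unit Lattices in Affine Algebras}\label{sec:algebras}

\textit{From now on, $k$ is an admissible field and $K$ is a finitely generated extension field
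of~$k$}, given as a finite extension of a rational function field $k(z)=k(z_1,\dots,z_e)$. This includes
the case $K=k$ and, by Proposition~\ref{prop:prime}, all finitely generated fields. In this section,
$R\neq0$ is an affine $K$-algebra and $u=(u_1,\dots,u_r)$ is a tuple of units of~$R$.

\begin{remark}\label{rem:presentation}
We can compute a presentation $k[y]/J$, where $y=(y_1,\dots,y_r)$, of the subalgebra
$k[u]=k[u_1,\dots,u_r]$ of~$R$. For $K=k$ this is a kernel computation. In general we use the standard
contraction method of~\cite{GTZ}. The ring $R$ is an affine $k(z)$-algebra, so we can find a Gr\"obner basis
$G\subseteq k[z,y]$ of the kernel~$J'$ of the map $k(z)[y]\to R$ given by $y_i\mapsto u_i$. Let
$g\in k[z]$ be the product of its leading coefficients. The division algorithm shows
$J'\cap k[z,y]=\langle G\rangle:g^\infty$, and eliminating~$z$ from this ideal yields~$J$.
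\end{remark}

Our algorithm repeats a single operation. Suppose that we know a basis $b_1,\dots,b_s$ of a
lattice~$L$ with $\Lambda(u)\subseteq L\subseteq\Z^r$. For $v=(u^{b_1},\dots,u^{b_s})$ we then have
\begin{equation}\label{eq:restrict}
\Lambda(u)=\{c_1b_1+\cdots+c_sb_s\mid c\in\Lambda(v)\}.
\end{equation}
When we replace $u$ by~$v$, and $r$ by~$s$, we say that we \textbf{restrict $u$ to~$L$}. The next lemma
shows that a tuple with a transcendental entry can always be shortened in this way.

\begin{lemma}\label{lem:det}
Let $k[u]=k[y]/J$, and assume that $(u_1,\dots,u_m)$, with $m\ge1$, is a maximal subfamily of~$u$ which
is algebraically independent over~$k$. Let
$$
F=k(y_1,\dots,y_m)\qquad\text{and}\qquad A=F[y_{m+1},\dots,y_r]/\langle J\rangle .
$$
\begin{enumerate}
\item[(a)] We have $0<\dim_FA<\infty$, and the determinant $\delta_i\in F$ of the multiplication
by~$u_i$ on~$A$ is non-zero for $i=1,\dots,r$.
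\item[(b)] Define $\deg:F^\times\to\Z$ by $\deg(f/g)=\deg(f)-\deg(g)$, using total degrees. Then the
lattice
$$
L=\{a\in\Z^r\mid a_1\deg(\delta_1)+\cdots+a_r\deg(\delta_r)=0\}
$$
contains $\Lambda(u)$ and has rank $r-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The ring $A$ is the localization of $k[u]$ at the non-zero elements of the polynomial ring
$k[u_1,\dots,u_m]$. Hence $A\ne0$. By maximality, the image of each~$u_i$ in~$A$ is algebraic over~$F$,
so $\dim_FA$ is finite. Multiplication by~$u_i$ is injective on $k[u]$, and therefore on its
localization~$A$. This proves~(a).

Write $a\in\Lambda(u)$ as $a=b-c$ with $b,c\in\mathbb{N}^r$. Then $u^b=u^c$ holds in $k[u]$ and thus
in~$A$. Taking determinants and then degrees, we obtain $a\in L$. Finally, $u_1$ acts on~$A$ as the
scalar $y_1\in F$. Therefore $\deg(\delta_1)=\dim_FA\neq0$, and $L$ has rank $r-1$.
\end{proof}

Such determinants also occur in Algorithm~5.7 of~\cite{KW}. What makes their degrees sufficient here is
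that the independent family is chosen among the units themselves, and is chosen anew after each
restriction. Step~(3) below is a familiar device from the computation of unit groups of residue class
rings (see Section~4.2 of~\cite{Co}, and Section~3 of~\cite{KW2} for a $p$-adic version).

\begin{algorithm}{\bf (Computing Exponent Lattices in Affine Algebras)}\label{alg:exp}\\
For a tuple $u$ of units of~$R$, the steps below compute $\Lambda(u)$.
\begin{enumerate}
\item[(1)] As long as some $u_i$ is transcendental over~$k$, renumber the entries of~$u$ so that
Lemma~\ref{lem:det} applies, and restrict $u$ to the lattice~$L$ given there.
\item[(2)] Let $S=k[u]$. For each maximal ideal $\fm$ of~$S$, compute the exponent lattice of the image
of~$u$ in $S/\fm$. Restrict $u$ to the intersection of these lattices.
\item[(3)] As long as the ideal $\fa=\langle u_1-1,\dots,u_r-1\rangle$ of~$S$ is non-zero,
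restrict $u$ to
$$
L=\{a\in\Z^r\mid a_1(u_1-1)+\cdots+a_r(u_r-1)\in\fa^2\}.
$$
\item[(4)] The exponent lattice of the current tuple is~$\Z^r$. Undo all restrictions by means
of~\eqref{eq:restrict}, undo the renumberings, and return the result.
\end{enumerate}
\end{algorithm}

\begin{proof}
In Step~(1), algebraic independence is tested by elimination, using Remark~\ref{rem:presentation}.
By Lemma~\ref{lem:det}, each restriction is permitted and lowers~$r$. So this loop ends.

In Step~(2) all $u_i$ are algebraic over~$k$, and hence $\dim_kS<\infty$. The $u_i$ are non-zerodivisors
of~$S$, so they are units of~$S$, and all later tuples stay in~$S$. The lattices in this step contain
$\Lambda(u)$, and they are computable by (a) and~(b) of Definition~\ref{def:admissible}. After the
restriction, each $u_i-1$ lies in every maximal ideal of~$S$. Thus $\fa$ is nilpotent at the start of
Step~(3).

For a nilpotent ideal~$\fa$, the map $1+f\mapsto f+\fa^2$ is a homomorphism from the multiplicative
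group $1+\fa$ to the additive group $\fa/\fa^2$. Hence the lattice in Step~(3) is
$$
L=\{a\in\Z^r\mid u^a-1\in\fa^2\}\supseteq\Lambda(u).
$$
We compute it by taking coordinates in a $k$-basis of $S/\fa^2$ and applying
Definition~\ref{def:admissible}(c) to each coordinate. After the restriction, the new ideal~$\fa$ is
contained in the square of the old one. So this loop ends with $\fa=0$, that is, with all $u_i=1$. This
justifies Step~(4).
\end{proof}

\begin{example}
Let $R=\Q[x^{\pm1},\epsilon]/\langle\epsilon^2\rangle$ and
$u=(x,\,-x(1+\epsilon),\,x(1+3\epsilon))$. In Step~(1) all three determinants have degree~2. Using the
basis $(-1,1,0)$, $(-1,0,1)$ of~$L$, we pass to $(-1-\epsilon,\,1+3\epsilon)$. Step~(2) restricts this
pair to $2\Z\times\Z$ and gives $(1+2\epsilon,\,1+3\epsilon)$. Step~(3) restricts to $\Z\cdot(3,-2)$ and
gives the tuple~$(1)$. Going back, we find $\Lambda(u)=\Z\cdot(-4,6,-2)$.
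\end{example}

Since binomials have coefficients, we also need the \textbf{unit lattice}
$$
\Gamma(u)=\{a\in\Z^r\mid u^a\in K^\times\}.
$$
It is obtained from the description of the constants which is customary in descent theory.

\begin{corollary}{\bf (Computing Unit Lattices)}\label{cor:unit}\\
The lattice $\Gamma(u)$ is the exponent lattice of
$(u_1\otimes u_1^{-1},\dots,u_r\otimes u_r^{-1})$ in the affine $K$-algebra $R\otimes_KR$. In
particular, Algorithm~\ref{alg:exp} computes it.
\end{corollary}

\begin{proof}
For $w=u^a$, the equation $w\otimes w^{-1}=1$ says that $w\otimes1=1\otimes w$. This is true if $w\in K$.
Otherwise $1$ and~$w$ are linearly independent over~$K$, and then so are $w\otimes1$ and $1\otimes w$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Computing Binomial Parts of Arbitrary Ideals}\label{sec:bin}

Let $I$ be an ideal of $P=K[X]$. As $P$ is Noetherian, we can fix $d\ge1$ such that
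\begin{equation}\label{eq:d}
I:x^d=I:x^{d+1}\qquad\text{for all }x\in X.
\end{equation}

\begin{definition}\label{def:BM}
For $Y\subseteq X$, let $P_Y=P[x^{-1}\mid x\in Y]$.
\begin{enumerate}
\item[(a)] Let $B_Y$ be the ideal of~$P_Y$ generated by those monomials and binomials in $IP_Y$ which
have degree less than~$d$ in every indeterminate outside~$Y$.
\item[(b)] Let $N_Y=\bigcap_{x\in Y}(I+\langle x^d\rangle)\subseteq P$, where $N_\emptyset=P$, and let
$M_Y=\Mon(N_Y)$.
\end{enumerate}
\end{definition}

We are going to express $\Bin(I)$ through these ideals. The following lemma is a variant of
Corollaries~1.3 and~1.5 in~\cite{ES}.

\begin{lemma}\label{lem:span}
The $K$-vector space $B_Y\cap M_Y$ is spanned by monomials and binomials.
\end{lemma}

\begin{proof}
Write $f\in B_Y\cap M_Y$ as a $K$-linear combination of monomials and binomials $f_1,\dots,f_m\in B_Y$,
with $m$ minimal. Suppose that a term $t\notin M_Y$ of~$P_Y$ occurs in one of them, say in~$f_1$. From every
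other $f_j$ containing~$t$, subtract the multiple of~$f_1$ which cancels~$t$. The results still have at
most two terms. Now $t$ occurs only in~$f_1$, and it does not occur in~$f$ because $M_Y$ is a monomial
ideal. Hence $f$ is a linear combination of the new $f_2,\dots,f_m$, contrary to the choice of~$m$.
Thus all $f_j$ lie in~$M_Y$.
\end{proof}

The next formula is modeled on Algorithm~6.10 of~\cite{KW}. Instead of a cellular decomposition, its
proof uses only the argument of Fitting's lemma.

\begin{proposition}\label{prop:formula}
We have $\Bin(I)=\sum_{Y\subseteq X}\,(B_Y\cap M_Y)$.
\end{proposition}

\begin{proof}
Let $f\in I$ be a monomial or a binomial, and let $Y=\{x\in X\mid\deg_x(f)\ge d\}$. Then $f\in B_Y$. For
each $x\in Y$, one term of~$f$ is divisible by~$x^d$. Since $f\in I$, the other term, if there is one,
also lies in $I+\langle x^d\rangle$. So the terms of~$f$ lie in~$N_Y$, and we get $f\in B_Y\cap M_Y$.

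For the converse it suffices, by Lemma~\ref{lem:span}, to prove $IP_Y\cap N_Y\subseteq I$. Suppose that
$g\in N_Y$ and $x\in Y$ satisfy $xg\in I$. Write $g\equiv x^dh$ modulo~$I$. Then $x^{d+1}h\in I$,
and~\eqref{eq:d} yields $g\in I$. Now, if $g\in IP_Y\cap N_Y$, then $tg\in I$ for some term $t\in K[Y]$.
Since $N_Y$ is an ideal, we can remove the factors of~$t$ one at a time and obtain $g\in I$.
\end{proof}

It remains to compute $M_Y$ and~$B_Y$. The method for monomial parts is well known (see Algorithm~4.4.2
in~\cite{SST} or Tutorial~50 in~\cite{KR2}).

\begin{lemma}\label{lem:mon}
Let $N$ be an ideal of~$P$, let $P'=P[w_1^{\pm1},\dots,w_n^{\pm1}]$ with new indeterminates~$w_i$, and let
$\sigma$ be the $K$-algebra automorphism of~$P'$ with $\sigma(x_i)=w_ix_i$ and $\sigma(w_i)=w_i$. Then
$\Mon(N)=P\cap\sigma(NP')$. Thus $\Mon(N)$ can be computed by elimination.
\end{lemma}

\begin{proof}
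For $f=\sum_ac_aX^a\in P$, the element $\sigma^{-1}(f)=\sum_ac_aX^aw^{-a}$ lies in $NP'$ if and only if
all its coefficients $c_aX^a$ lie in~$N$.
\end{proof}

For $B_Y$ we use a simplified form of Algorithm~6.8 of~\cite{KW}. A similar passage from orbits in a
module to units of a ring appears in Section~8 of~\cite{MU}. We regard $Y$ as a tuple of length~$m$, so
that $Y^a\in P_Y$ is defined for $a\in\Z^m$.

\begin{algorithm}{\bf (Computing the Ideals $B_Y$)}\label{alg:BY}\\
Let $Y\subseteq X$, let $J=IP_Y$, and let $T$ be the finite set of terms in $K[X\setminus Y]$ whose
exponents are all less than~$d$. The steps below compute generators of~$B_Y$.
\begin{enumerate}
\item[(1)] Let $G=T\cap J$. Perform Steps (2)--(4) for all ordered pairs $(s,t)$ of terms in
$T\setminus J$ with $J+\langle s\rangle=J+\langle t\rangle$, including those with $s=t$.
\item[(2)] Find $h\in P_Y$ with $s-ht\in J$, and let $R=P_Y/(J:t)$.
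\item[(3)] Using Corollary~\ref{cor:unit}, compute the unit lattice $\Gamma\subseteq\Z^{m+1}$ of the image
of $(Y,h)$ in~$R$. Let $E=\{a\in\Z^m\mid(a,-1)\in\Gamma\}$.
\item[(4)] If $E\neq\emptyset$, find $a_0\in E$ and a basis $b_1,\dots,b_\ell$ of
$\{b\in\Z^m\mid(b,0)\in\Gamma\}$. Let $\lambda_0,\mu_j\in K^\times$ be the images of $hY^{-a_0}$ and
$Y^{b_j}$ in~$R$. Add the elements
$$
s-\lambda_0Y^{a_0}t\qquad\text{and}\qquad(Y^{b_j}-\mu_j)\,t\quad\text{for }j=1,\dots,\ell
$$
to~$G$.
\item[(5)] Return $G$.
\end{enumerate}
\end{algorithm}

\begin{proof}
In Step~(2) we have $R\ne0$ because $t\notin J$. There is also an element $h'$ with $t-h's\in J$. Then
$(1-hh')t\in J$, so $h$ is a unit in~$R$, and Corollary~\ref{cor:unit} applies. Step~(4) only requires
linear algebra over~$\Z$ and normal forms. For $\lambda\in K^\times$ and $a\in\Z^m$ we have
\begin{equation}\label{eq:coset}
s-\lambda Y^at\in J\quad\Longleftrightarrow\quad h=\lambda Y^a\ \text{ in }R .
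\end{equation}
This and the choice of the~$\mu_j$ show $G\subseteq J$. Hence $G\subseteq B_Y$.

Conversely, up to a unit of~$P_Y$, each generator in Definition~\ref{def:BM}(a) is an element of $T\cap J$
or has the form $f=s-\lambda Y^at\in J$ with $s,t\in T$ and $\lambda\in K^\times$. If one of $s,t$ lies
in~$J$, then both do, and $f\in\langle G\rangle$. Otherwise $(s,t)$ is one of the pairs in Step~(1), and
$a\in E$ by~\eqref{eq:coset}. So $a-a_0$ is an integer combination of the~$b_j$. Modulo $\langle G\rangle$
we have $Y^{\pm b_j}t\equiv\mu_j^{\pm1}t$ and $s\equiv\lambda_0Y^{a_0}t$. It follows that
$f\equiv c\,Y^{a_0}t$ for some $c\in K$. Since $f\in J$ and $t\notin J$, we must have $c=0$. Thus
$f\in\langle G\rangle$.
\end{proof}

We have arrived at the theorem of Kreuzer and Walsh.

\begin{algorithm}{\bf (Computing $\Bin(I)$)}\label{alg:bin}\\
Let $K$ be a finitely generated extension of an admissible field, and let $I$ be any ideal of $K[X]$,
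given by generators. The steps below compute monomials and binomials which generate $\Bin(I)$.
\begin{enumerate}
\item[(1)] Try $d=1,2,\dots$ until \eqref{eq:d} holds.
\item[(2)] For every $Y\subseteq X$, compute $M_Y$ by Lemma~\ref{lem:mon} and $B_Y$ by
Algorithm~\ref{alg:BY}. Then compute $B_Y\cap P$ by elimination and intersect it with~$M_Y$.
\item[(3)] Return a reduced Gr\"obner basis of $\sum_{Y\subseteq X}(B_Y\cap M_Y)$.
\end{enumerate}
\end{algorithm}

\begin{proof}
The output generates $\Bin(I)$ by Proposition~\ref{prop:formula}. A reduced Gr\"obner basis of an ideal
generated by monomials and binomials consists of monomials and binomials, because Buchberger's
algorithm, applied to such generators, never produces a third term (see Proposition~1.1 in~\cite{ES}).
\end{proof}

\begin{example}
The first of the following ideals shows why $M_Y$ is needed.
\begin{enumerate}
\item[(a)] For $I=\langle x^3+x^2+x\rangle\subseteq\Q[x]$ we get $d=1$ and $B_\emptyset=\langle 0\rangle$.
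For $Y=\{x\}$ we get $B_Y=\langle x^3-1\rangle$ and $M_Y=\langle x\rangle$. Hence
$\Bin(I)=\langle x^4-x\rangle$.
\item[(b)] In Example~\ref{ex:intro} we have $P/I=\Q[z]\oplus\Q(\omega)x$, where $z$ acts on the second
summand as a primitive third root of unity~$\omega$, and $d=2$. Let $Y=\{z\}$. Then $T\cap J=\{xy\}$. The
pair $(s,t)=(y,x)$ gives $R=\Q(\omega)$, $h=-z-1$ and $E=2+3\Z$, and so it contributes $y-z^2x$ and
$(z^3-1)x$. The other pairs add nothing new. Thus $B_Y\cap P=\langle x^2,\,y-xz^2,\,xz^3-x\rangle$, and this
ideal lies in $M_Y=\langle x,y,z^2\rangle$. It contains the remaining summands, which are $B_\emptyset$ and
$\Mon(I)=\langle x^2,xy,y^2\rangle$. Therefore it equals $\Bin(I)$.
\end{enumerate}
\end{example}

We end by checking that nothing was lost through our assumptions on the field.

\begin{remark}\label{rem:necessary}
Suppose that binomial parts can be computed over a computable field~$k$. Given units $u_1,\dots,u_r$ of a
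0-dimensional affine $k$-algebra~$S$, let $J$ be the kernel of the map $k[y_1,\dots,y_r]\to S\times k$ with
$y_i\mapsto(u_i,1)$. It contains no monomials, and its binomials are the non-zero scalar multiples of the
$y^a-y^b$ with $0\ne a-b\in\Lambda(u)$. Let $L$ be generated by the differences $a-b$ occurring in a reduced
Gr\"obner basis of $\Bin(J)$. Then $\Bin(J)$ maps to zero in the group ring $k[\Z^r/L]$, and hence
$L=\Lambda(u)$. Taking a field for~$S$, we solve task~(b) of Definition~\ref{def:admissible}. Taking
$S=k[\epsilon]/\langle\epsilon^2\rangle$ and $u_i=1+c_i\epsilon$, we solve task~(c). So, among the computable
fields which satisfy~(a), the admissible ones are exactly those over which binomial parts can be computed.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BHK} T.~Boege, A.~Hofer, and T.~Kahle, Trinomial containment in polynomial ideals is
undecidable, preprint (2026), arXiv:2608.31162.

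\bibitem{Co} H.~Cohen, \textit{Advanced Topics in Computational Number Theory}, Springer, New York, 2000.

\bibitem{DJK} H.~Derksen, E.~Jeandel, and P.~Koiran, Quantum automata and algebraic groups,
\textit{J. Symbolic Comput.} 39 (2005), 357--371.

\bibitem{ES} D.~Eisenbud and B.~Sturmfels, Binomial ideals, \textit{Duke Math. J.} 84 (1996), 1--45.

\bibitem{Ge} G.~Ge, \textit{Algorithms Related to Multiplicative Representations of Algebraic Numbers},
PhD thesis, University of California, Berkeley, 1993.

\bibitem{GTZ} P.~Gianni, B.~Trager, and G.~Zacharias, Gr\"obner bases and primary decomposition of
polynomial ideals, \textit{J. Symbolic Comput.} 6 (1988), 149--167.

\bibitem{JKK} A.~Jensen, T.~Kahle, and L.~Katth\"an, Finding binomials in polynomial ideals,
\textit{Res. Math. Sci.} 4 (2017), arXiv:1607.02135.

\bibitem{KR1} M.~Kreuzer and L.~Robbiano, \textit{Computational Commutative Algebra 1}, Springer, Berlin,
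2000.

\bibitem{KR2} M.~Kreuzer and L.~Robbiano, \textit{Computational Commutative Algebra 2}, Springer, Berlin,
2005.

\bibitem{KW} M.~Kreuzer and F.~Walsh, Computing the binomial part of a polynomial ideal,
\textit{J. Symbolic Comput.} 124 (2024). Numbering as in arXiv:2307.09394.

\bibitem{KW2} M.~Kreuzer and F.~Walsh, Computing the unit group of a commutative finite $\Z$-algebra,
\textit{J. Groups Complex. Cryptol.} 16 (2024), arXiv:2405.07002.

\bibitem{LS} H.~W.~Lenstra, Jr. and A.~Silverberg, Algorithms for commutative algebras over the rational
numbers, \textit{Found. Comput. Math.} 18 (2018), 159--180.

\bibitem{Ma} D.~W.~Masser, Linear relations on algebraic groups, in: \textit{New Advances in Transcendence
Theory}, Cambridge Univ. Press, 1988, 248--262.

\bibitem{MU} A.~Miasnikov and A.~Ushakov, Quantum polynomial-time conjugacy in metabelian groups,
preprint (2026), arXiv:2610.27250.

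\bibitem{No} G.~A.~Noskov, Conjugacy problem in metabelian groups, \textit{Math. Notes} 31 (1982), 252--258.

\bibitem{PL} A.~J.~van der Poorten and J.~H.~Loxton, Multiplicative relations in number fields,
\textit{Bull. Austral. Math. Soc.} 16 (1977), 83--98.

\bibitem{SST} M.~Saito, B.~Sturmfels, and N.~Takayama, \textit{Gr\"obner Deformations of Hypergeometric
Differential Equations}, Springer, Berlin, 2000.

\end{thebibliography}

\end{document}
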